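\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pO}{\partial\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Bound states of Robin Laplacians on convex domains]{Counting the bound states of Robin Laplacians on arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the states that the geometry of a convex domain $\Omega\subset\RR^d$, $d\ge3$, creates below the half-space threshold $-\alpha^2$ for the Laplacian with the boundary condition $\partial_\nu u=\alpha u$. No smoothness is assumed, and $\Omega$ may be unbounded. For every $\lambda\ge0$, the number of states below $-\alpha^2-\lambda$ is bounded from above and from below by phase-space volumes of an explicit boundary potential built from the support function. We deduce the Weyl law as $\alpha\to\infty$ for general convex bodies. For $d\ge4$ its leading term, of order $\alpha^{d-2}$, is an explicit integral over the edges. For $d=3$ the curvature and the edges contribute at the same order, and the number of eigenvalues below $-\alpha^2$ equals
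\[
\frac{\alpha}{4\pi}\int_{\pO}H\,\dd\sigma+\frac{\alpha}{\pi}\int_{\rm edges}\ \sum_{(2j-1)\theta<\pi}\cot\frac{(2j-1)\theta}{2}\,\dd\cH^1+o(\alpha)
\]
if and only if the mean curvature measure has no Cantor part. Here $H$ is the sum of the principal curvatures and $\theta$ is the dihedral angle.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^d$ be a uniformly Lipschitz domain, $\sigma$ the surface measure on $\pO$, and $\alpha>0$. The attractive Robin Laplacian $Q^\Omega_\alpha$ is the self-adjoint operator in $L^2(\Omega)$ with the form
\[
q^\Omega_\alpha(u)=\int_\Omega|\nabla u|^2\dd x-\alpha\int_{\pO}u^2\dd\sigma,\qquad u\in H^1(\Omega).
\]
Its spectrum on a half-space is $[-\alpha^2,+\infty)$, so all states below $-\alpha^2$ are due to the shape of $\Omega$. Our aim is to count them. We write $\cN(Q,E)\in[0,\infty]$ for the dimension of the spectral subspace of $Q$ associated with $(-\infty,E)$. We put $n:=d-1$ and $\fc_k:=(2\pi)^{-k}|B^k|$, where $B^k$ is the unit ball of $\RR^k$. The answer is known in the following situations.

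\begin{prop}\label{known}
{\rm(i)} \cite{BPP} If $\Omega\subset\RR^3$ is a cone with a $C^4$ cross-section $\Theta$, and $\kappa$ is the geodesic curvature of $\partial\Theta$, then
\[
\lim_{\lambda\to0+}\lambda\,\cN(Q^\Omega_\alpha,-\alpha^2-\lambda)=\frac{\alpha^2}{8\pi}\int_{\partial\Theta}\kappa_+^2\,\dd s .
\]

{\rm(ii)} \cite{KKR} If $\Omega$ is bounded and of class $C^3$, and $H$ is the sum of the principal curvatures, then $\alpha^{-n/2}\cN(Q^\Omega_\alpha,-\alpha^2)\to\fc_n\int_{\pO}H_+^{n/2}\dd\sigma$ as $\alpha\to\infty$.

{\rm(iii)} \cite{Ur,KMZ,KP}, see \cite[Section~2.1]{P26}. If $S_\theta$ is a planar sector of opening $\theta\in(0,\pi)$, then the spectrum of $Q^{S_\theta}_1$ below $-1$ consists of the simple eigenvalues $-1-\cot^2\frac{(2j-1)\theta}{2}$, where $j\ge1$ and $(2j-1)\theta<\pi$.
\end{prop}

Both (i) and (ii) come from a reduction, in tubular coordinates, to the boundary operator $-\Delta_{\pO}-\alpha H$, see also \cite{PP}. This reduction is not available for non-smooth boundaries, and Bruneau, Pankrashkin and Popoff \cite{BPP} point out that even the finiteness of the discrete spectrum then becomes a delicate question. We treat all convex domains in dimension $d\ge3$, and for this we first need a substitute for the potential $\alpha H$.

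From now on $\Omega\ne\RR^d$ is a non-empty open convex set and $d\ge3$. For a unit vector $\omega$ and $x\in\overline\Omega$, let
\[
\ell_\omega(x):=\sup_{z\in\Omega}\ (z-x)\cdot\omega\in[0,+\infty]
\]
be the distance from $x$ to the supporting hyperplane with outer normal $\omega$. We call $\omega$ a \emph{normal} at $y\in\pO$ if $\ell_\omega(y)=0$. Define
\begin{equation}\label{defU}
U_\alpha(x):=\alpha^2\sup_{|\omega_1|=|\omega_2|=1}|\omega_1-\omega_2|^2\,e^{-\alpha\ell_{\omega_1}(x)-\alpha\ell_{\omega_2}(x)} .
\end{equation}
On a sphere of radius $R\ge1/\alpha$ this function is of order $\alpha/R$, and on an edge it is of order $\alpha^2$. On a slab of width $D$ it equals $4\alpha^2e^{-\alpha D}$, which is the size of the tunneling effect between the two faces.

The Lipschitz character of $\Omega$ enters through a number $\eta>0$ such that
\begin{equation}\label{thick}
\Omega\cap B(y,1/\alpha)\text{ contains a ball of radius }\eta/\alpha\text{ for all }y\in\pO .
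\end{equation}
For a cone, $\eta$ does not depend on $\alpha$. For a bounded domain and $\alpha\ge1/\diam\Omega$, one can take the ratio of the inradius to the diameter.

\begin{theorem}\label{thmA}
There is $C>0$, depending only on $d$ and $\eta$, such that for all $\lambda\ge0$
\[
\frac1C\int_{\pO}\big(U_\alpha-C\lambda\big)_+^{n/2}\dd\sigma\le\cN(Q^\Omega_\alpha,-\alpha^2-\lambda)\le C\int_{\pO}\Big(U_\alpha-\frac\lambda C\Big)_+^{n/2}\dd\sigma .
\]
\end{theorem}

Thus a Cwikel--Lieb--Rozenblum inequality holds together with its converse, at every energy below the threshold and without a remainder term. It has the following consequences, where $\asymp$ denotes two-sided bounds with constants depending only on $d$, $\eta$ and $p$.

\begin{cor}\label{corA}
{\rm(i)} One has $-\alpha^2-\inf\spec Q^\Omega_\alpha\asymp\sup_{\pO}U_\alpha$ and, for $p>0$,
\[
\tr\big(Q^\Omega_\alpha+\alpha^2\big)_-^p\asymp\int_{\pO}U_\alpha^{p+n/2}\dd\sigma .
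\]

{\rm(ii)} Let $\Omega$ be unbounded. The spectrum below $-\alpha^2$ is discrete if and only if $U_\alpha$ tends to $0$ at infinity on $\pO$. Moreover, $\cN(Q^\Omega_\alpha,-\alpha^2)=\infty$ unless $\Omega$ is a half-space.
\end{cor}

By Proposition~\ref{known}(iii), the last assertion is false in the plane.

Our second result gives exact asymptotics. Let $\Omega$ be bounded. By Alexandrov's theorem, $\pO$ is twice differentiable almost everywhere, so $H$ is defined $\sigma$-a.e. Let $\Sigma\subset\pO$ be the set of \emph{edge points}, i.e.\ of the points at which the tangent cone is congruent to $\RR^{n-1}\times S_\theta$ with some $\theta=\theta(x)\in(0,\pi)$. Let $\mu$ be the mean curvature measure of $\Omega$, see \cite[Chapter~4]{Sch}, normalized so that $\mu=H\sigma$ for smooth bodies. It is the sum of an absolutely continuous part, of its restriction to $\Sigma$, and of a remaining \emph{Cantor part} $\mu_c$. Put
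\begin{gather*}
\Phi(\theta):=\fc_{n-1}\sum_{j\ge1,\ (2j-1)\theta<\pi}\cot^{n-1}\frac{(2j-1)\theta}{2},\\
W_a:=\fc_n\int_{\pO}H^{n/2}\dd\sigma\in[0,\infty],\qquad W_e:=\int_\Sigma\Phi(\theta)\,\dd\cH^{n-1}\in[0,\infty).
\end{gather*}

\begin{theorem}\label{thmB}
Let $\Omega\subset\RR^d$ be any bounded convex domain, let $\cN(\alpha):=\cN(Q^\Omega_\alpha,-\alpha^2)$, and let $\alpha\to\infty$.

{\rm(a)} If $d=3$, then, with constants $c,C>0$ depending on $\Omega$,
\[
W_a+W_e+c\,\mu_c(\pO)\le\liminf\frac{\cN(\alpha)}\alpha\le\limsup\frac{\cN(\alpha)}\alpha\le W_a+W_e+C\mu_c(\pO).
\]
In particular, $\cN(\alpha)/\alpha\to W_a+W_e$ if and only if $\mu_c=0$.

{\rm(b)} If $d\ge4$, then $\alpha^{2-d}\cN(\alpha)\to W_e$.

{\rm(c)} If $d\ge4$, then $\alpha^{-n/2}\cN(\alpha)$ tends to $W_a$ if $\mu$ is absolutely continuous, and to $+\infty$ otherwise.
\end{theorem}

For $d=3$ and an absolutely continuous $\mu$, the limit in (a) is the mean width of $\Omega$. For the unit cube it is $12/\pi$, in agreement with separation of variables. We do not claim that a limit exists in (a) when $\mu_c\ne0$. Convexity is used throughout, so the cases of Proposition~\ref{known}(i,ii) in which the curvature changes sign are not covered.

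Let us place these results among earlier ones. The finiteness of the discrete spectrum on cones was studied in \cite{P16}, and the bottom of the spectrum on corner domains in \cite{LP,BP}. Planar curvilinear polygons are treated in \cite{Kh,KOP,P26}, and Khalile \cite{Kh} showed that their corners do not change the leading term of the Weyl law. Theorem~\ref{thmB} shows that the opposite is true for edges in dimension $d\ge3$. The high-energy asymptotics on Lipschitz domains obtained in \cite{FL} concerns a different regime. We are not aware of earlier estimates for the counting function at the threshold on general convex domains, or of a Weyl law there with edge terms.

Several of our tools have well-known models. Counting eigenvalues by balls of a variable, adapted size goes back to Fefferman and Phong \cite{Fe} and to Shen \cite{Sh}, and recent two-sided bounds for Schr\"odinger operators can be found in \cite{DFM,BFS}. Deriving asymptotics under minimal assumptions from an order-sharp bound is the method of Birman and Solomyak \cite{BS}. For planar Schr\"odinger operators, measures on curves are known to contribute at the Weyl order \cite{RS}. Exponential test functions were used for Robin problems in \cite{LP,DK}. The new ingredients are the potential \eqref{defU} and Lemma~\ref{lemG}, which says that a non-flat spot on a convex hypersurface is never isolated.

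Section~\ref{secflat} contains the geometric part of the argument. Theorem~\ref{thmA} and Corollary~\ref{corA} are proved in Sections~\ref{seclow} and~\ref{secup}, and Theorem~\ref{thmB} in Section~\ref{secweyl}. The local model problems are studied in Appendix~\ref{app}.

\section{Flatness scale and localization}\label{secflat}

\subsection{Conventions}

The operator $Q^\Omega_\alpha$ is unitarily equivalent to $\alpha^2Q^{\alpha\Omega}_1$, and $U_\alpha$ scales in the same way. In Sections~\ref{secflat}--\ref{secup} we therefore take $\alpha=1$ and write $U:=U_1$. We also exclude the half-space, for which $U=0$ and Theorem~\ref{thmA} is trivial. Then $0<U\le4$, and \eqref{defU} shows that
\begin{equation}\label{logconv}
U\text{ is convex on }\overline\Omega,\qquad U(x)\le e^{2|x-x'|}U(x').
\end{equation}
We set $\rho:=U^{-1/2}\ge1/2$. Constants $c,C>0$ depend only on $d$ and $\eta$ unless stated otherwise. If $B$ is a ball, then $tB$ is the concentric ball with $t$ times the radius.

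Put $q(u):=q^\Omega_1(u)+\|u\|^2$. For $X\subset\RR^d$ and a bounded function $V$, let $N(X,V)$ be the supremum of the dimensions of the subspaces of $H^1(\Omega)$ whose non-zero elements have compact support in $X$ and satisfy $q(u)<\int Vu^2$. Then $\cN(Q^\Omega_1,-1-\lambda)=N(\RR^d,-\lambda)$. If $\sum_k\chi_k^2=1$ is a locally finite smooth partition of unity, the IMS localization formula gives
\begin{equation}\label{IMS}
N(X,V)\le\sum_kN\big(X\cap\supp\chi_k,V+I\big),\qquad I:=\sum_k|\nabla\chi_k|^2 .
\end{equation}

By convexity and \eqref{thick}, one has $\sigma(B(x,s))\le Cs^n$ for all balls, and $\sigma(B(y,1))\ge c$ for $y\in\pO$. If $B(x,R)$ meets $\overline\Omega$, then $\Omega\cap B(x,R+2)$ is convex and contains a ball of radius $\eta$, so it is bi-Lipschitz to a ball with a controlled constant. The trace inequality and the compactness of the Sobolev embedding then give
\begin{equation}\label{unit}
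q(u)\ge-C\|u\|^2,\qquad N\big(B(x,R),A\big)\le C_{R,A}.
\end{equation}

\subsection{Flat pieces of the boundary}

Let $\nu$ be a normal at $y\in\pO$. A \emph{frame at $y$} is an orthonormal coordinate system $z=(z',z_d)$ in which $y=0$ and $\nu=-e_d$, so that $\ell_\nu(z)=z_d$. Over its projection to $\RR^n$, the domain is $\{f(z')<z_d<g(z')\}$, where $f\ge0$ is convex and $g\le+\infty$ is concave. Normals at points of the lower graph have a negative last component, and those at points of the upper graph have a positive one.

We say that $\Omega$ is \emph{$R$-flat at $y$} if $\rho\ge R$ on $\pO\cap B(y,R)$. Below, $R_0$ is a large absolute constant.

\begin{lemma}\label{lemflat}
Let $\Omega$ be $R$-flat at $y$, with $R\ge R_0$. In any frame at $y$ one has $0\le f\le1$ and $g\ge2\log R$ for $|z'|<R/3$, and $|\nabla f|\le12/R$ for $|z'|<R/4$.
\end{lemma}

\begin{proof}
Fix a unit vector $v\perp\nu$. For $0\le t\le R/2$ let $z(t)$ be the point of $\overline\Omega$ nearest to $p(t):=\nu+tv$. Then $|z(t)|\le t$, and $\omega(t):=(p-z)/|p-z|$ is a normal at $z(t)$ which depends continuously on $t$, with $\omega(0)=\nu$. Put $\beta:=|\omega-\nu|$. Since $\omega\cdot z\ge0$, we have $z_d\le(\omega-\nu)\cdot z\le\beta t$, and so
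\[
R^{-2}\ge U(z(t))\ge\beta^2e^{-\beta t}.
\]
This excludes the value $\beta=2/R$. Hence $\beta<2/R$ and $z_d\le1$ for all $t$. It follows that $|p-z|=(1+z_d)/|\omega_d|\le3$ and $|z'-tv|\le6/R$. The projection of $\overline\Omega\cap\{z_d\le1\}$ is thus a convex set which passes within $6/R$ of every point of the disc $|z'|\le R/2$. It therefore contains the disc $|z'|\le R/3$. This proves the bound on $f$, and the bound on $\nabla f$ follows by convexity.

Suppose that $g(z')<2\log R$ for some $|z'|<R/3$. The point $z=(z',g(z'))$ lies in $B(y,R)$ and has a normal $\omega$ with $|\omega-\nu|^2\ge2$. Then $U(z)\ge2e^{-g(z')}>R^{-2}$, a contradiction.
\end{proof}

\subsection{Propagation of non-flatness}

The proof of Theorem~\ref{thmA} uses the assumption $d\ge3$ only in the next lemma.

\begin{lemma}\label{lemG}
For every $\eps\in(0,1)$ there is $K_\eps$ with the following property. If $y\in\pO$, $s\ge K_\eps\rho(y)$ and $\Omega\not\subset\overline{B(y,2s)}$, then there is $z\in\pO$ with $s\le|z-y|\le3s$ and $\rho(z)\le\eps s$.
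\end{lemma}

\begin{proof}
Let $y=0$ and suppose that $\rho>\eps s$ on the non-empty compact set $A:=\pO\cap\{s\le|z|\le3s\}$. As $s\ge K_\eps/2$, we may assume that $\eps s\ge R_0$ and $s\ge200/\eps^2$. Let $m$ be the distance from $0$ to the convex hull of $A$. We will show that $m\le400/\eps^2$. Then \eqref{logconv} gives $U(0)\le e^{800/\eps^2}(\eps s)^{-2}$, which contradicts $U(0)\ge K_\eps^2s^{-2}$ for large $K_\eps$.

Assume that $m>0$ and choose a unit vector $e$ with $z\cdot e\ge m$ on $A$. The set $\{s\le|z|\le3s,\ z\cdot e<m\}$ is connected and does not meet $\pO$. It contains a closed hemisphere centered at $0\in\pO$, hence a point outside $\Omega$. So it does not meet $\overline\Omega$, and by convexity $\overline\Omega\cap\{z\cdot e<m\}\subset B(0,s)$. For $t>0$ put
\[
\varphi(t):=\max\{|z|:\ z\in\overline\Omega,\ z\cdot e\le t\}.
\]
This function is non-decreasing, and $\varphi(t)/t$ is non-increasing by convexity. So $\varphi$ is finite and continuous. Since $\varphi\le s$ on $(0,m)$ and $\sup\varphi>2s$, there is $t\ge m$ with $\varphi(t)=2s$. The maximum is attained at some $z_0\in\pO$, and $\Omega$ is $\eps s$-flat at $z_0$.

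Let $\nu$ be a normal at $z_0$. As $d\ge3$, there is a vector $v$ orthogonal to both $\nu$ and $e$, with $|v|=\eps s/4$ and $v\cdot z_0\ge0$. By Lemma~\ref{lemflat}, the point $z_1:=z_0+v-\nu$ belongs to $\overline\Omega$, and $z_1\cdot e\le t+1$. Therefore
\[
2s\Big(1+\frac{\eps^2}{200}\Big)-1\le|z_0+v|-1\le|z_1|\le\varphi(t+1)\le2s\Big(1+\frac1t\Big).
\]
This gives $m\le t\le400/\eps^2$.
\end{proof}

\subsection{Peaks and Whitney balls}\label{sspeaks}

Fix $K\ge2$. Its value will be chosen in Proposition~\ref{proptest}, and the constants of this subsection may depend on it. We call $y\in\pO$ a \emph{peak} if $\rho\ge\rho(y)/2$ on $\pO\cap B(y,K\rho(y))$. From a point which is not a peak we can move by less than $K\rho(y)$ to a point where $\rho$ is less than half as large. Since $\rho\ge1/2$, every $y\in\pO$ has a peak $y^*$ with $\rho(y^*)\le\rho(y)$ and $|y^*-y|\le2K\rho(y)$.

Go through the ranges $2^{j-1}\le\rho<2^j$, $j=0,1,\dots$, in increasing order. In each range select a maximal family of peaks whose balls $B(y,K\rho(y))$ are disjoint from each other and from those selected before. Denote the selected peaks by $y_i$ and put
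\[
\rho_i:=\rho(y_i),\qquad P_i:=B(y_i,K\rho_i),\qquad\Pi(s):=\#\{i:\ \rho_i\le s\}.
\]
By maximality,
\begin{equation}\label{near}
\text{every }y\in\pO\text{ has an index }i\text{ with }\rho_i\le2\rho(y),\quad|y_i-y|\le5K\rho(y).
\end{equation}

\begin{lemma}\label{lembranch}
For every $C_0\ge1$ there are $\gamma,c>0$ such that, if $y\in\pO$ and $\rho(y)\le t\le C_0\diam\Omega$, then
\[
S(y,t):=\sum_{i:\ \rho_i\le2t,\ |y_i-y|\le9Kt}\rho_i^\gamma\ \ge\ c\,t^\gamma .
\]
\end{lemma}

\begin{proof}
Put $\vartheta:=1/(5C_0)$ and $\eps:=\vartheta/(20K)$, and define $\gamma$ by $\eps^\gamma=1/2$. Let $A:=\max\{K_{\eps/\vartheta}/\vartheta,1/\eps\}$. We prove that $S(y,t)\ge(t/A)^\gamma$ by induction from the scale $\eps t$ to the scale $t$.

Take $i$ as in \eqref{near}. If $\rho_i\ge t/A$, which is always the case for $t\le A/2$, we are done. Otherwise $\rho_i\le\eps t$, and Lemma~\ref{lemG} applies at $y_i$ with $s=\vartheta t$. It gives $z\in\pO$ with $\vartheta t\le|z-y_i|\le3\vartheta t$ and $\rho(z)\le\eps t$. The closed balls of radius $9K\eps t$ around $y_i$ and $z$ are disjoint and lie in $B(y,9Kt)$. Hence
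\[
S(y,t)\ge S(y_i,\eps t)+S(z,\eps t)\ge2(\eps t/A)^\gamma=(t/A)^\gamma.\qedhere
\]
\end{proof}

We next introduce two $1$-Lipschitz functions on $\RR^d$,
\[
r(x):=\inf_{y\in\pO}\big(\rho(y)+|x-y|\big),\qquad w(x):=\max\{r(x),R_1\}.
\]
Note that $\rho\ge r(x)/2$ on $\pO\cap B(x,r(x)/2)$. Let $\eps_0:=10^{-3}$. The Whitney construction provides balls $B_k=B(x_k,\eps_0w_k)$, with $w_k:=w(x_k)$, such that the balls $\frac12B_k$ cover $\RR^d$ and the balls $\frac1{10}B_k$ are disjoint. It also provides functions $\chi_k\in C_c^\infty(B_k)$ with
\[
\sum_k\chi_k^2=1,\qquad\sum_k|\nabla\chi_k|^2\le C_1w^{-2},
\]
where $C_1$ depends only on $d$. We fix $R_1\ge4R_0$ with $C_1R_1^{-2}\le1/2$. Then $r\le w\le2R_1r$. Let $\cK$ be the set of those $k$ for which $B_k$ meets $\pO$.

If $\Omega$ is bounded, Lemma~\ref{lemflat} gives $\min_{\pO}\rho\le\max\{R_0,2\diam\Omega\}$. As $\diam\Omega\ge2\eta$, we get $w_k\le C\diam\Omega$ for $k\in\cK$. For each $k\in\cK$ there is $y\in\pO$ with $\rho(y)+|y-x_k|\le2w_k$, so Lemma~\ref{lembranch} with $t=2w_k$ yields
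\[
1\le C\sum_{i:\ \rho_i\le4w_k,\ |y_i-x_k|\le Cw_k}(\rho_i/w_k)^\gamma .
\]
For a fixed $i$, each dyadic range of values of $w_k$ contains at most $C$ indices $k$ with $|y_i-x_k|\le Cw_k$. If in addition $B_k$ meets a set $F$, then $w_k\ge c\dist(y_i,F)$. Summing geometric series, we obtain, for all $s>0$ and $F\subset\RR^d$,
\begin{gather}
\#\{k\in\cK:\ w_k\le s\}\le C\,\Pi(4s),\label{count1}\\
\#\{k\in\cK:\ B_k\cap F\ne\emptyset\}\le C\sum_i\min\Big\{1,\frac{\rho_i}{\dist(y_i,F)}\Big\}^\gamma .\label{count2}
\end{gather}

\section{Lower bound for the counting function}\label{seclow}

The idea is to attach one test function to every peak. We start with three computations.

Let $f\ge0$ be convex near the ball $\{|z'|\le2t\}\subset\RR^n$, with $f(0)=0$. Its spherical mean $M(s)$ is a convex function of the radius, so $M(s)\le sM'(s-)=Cs^{2-n}\Delta f(\{|z'|<s\})$. Since $f$ is subharmonic and non-negative, it follows that
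\begin{equation}\label{cvx}
\sup_{|z'|\le t}f\le CM(2t)\le Ct^{2-n}\Delta f(\{|z'|<2t\}).
\end{equation}

Next, work in a frame and let $\chi=\chi(z')$ be a cut-off function near whose support $f$ is defined and $|\nabla f|\le1$. Put $\tau:=z_d-f(z')$. On the epigraph of $f$, the value of $q$ at $\chi e^{-\tau}$ is
\[
\int\Big(\tfrac12|\nabla\chi+\chi\nabla f|^2+\chi^2-\chi^2\sqrt{1+|\nabla f|^2}\Big)\dd z'.
\]
Removing the part of the epigraph above the graph of $g$ only lowers the form. Let $u$ be $\chi e^{-\tau}$, cut off between the heights $\tau=t$ and $\tau=2t$, where $t\ge1$. An integration by parts gives
\begin{equation}\label{graphtest}
q(u)\le\frac12\int|\nabla\chi|^2-\frac12\int\chi^2\,\dd\Delta f+C\int\chi^2|\nabla f|^4+Ce^{-t}\|\chi\|_{H^1}^2 .
\end{equation}

Finally, $\delta:=\dist(\cdot,\pO)$ is concave in $\Omega$, so $-\Delta\delta$ is a non-negative measure there. For a Lipschitz function $\psi$ with bounded support one has $\int_\Omega\psi\,\dd(-\Delta\delta)=\int_\Omega\nabla\psi\cdot\nabla\delta+\int_{\pO}\psi\,\dd\sigma$, as one sees by testing with $\psi\min\{1,\delta/\eps\}$ and letting $\eps\to0$. The choice $\psi=\chi^2e^{-2\delta}$, with $\chi\in C_c^\infty(\RR^d)$, gives
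\begin{equation}\label{disttest}
q(\chi e^{-\delta})=\int_\Omega e^{-2\delta}|\nabla\chi|^2\dd x-\int_\Omega\chi^2e^{-2\delta}\,\dd(-\Delta\delta).
\end{equation}

\begin{prop}\label{proptest}
There are $K_0,c>0$ such that, if $K\ge K_0$ and $y$ is a peak, then some $u\ne0$ with compact support in $B(y,K\rho(y))$ satisfies $q(u)\le-c\rho(y)^{-2}\|u\|^2$.
\end{prop}

\begin{proof}
Write $\rho:=\rho(y)$ and use a frame at $y$. We choose a large $\Lambda$, then a large $R_2=R_2(\Lambda)$, and finally $K_0\ge6\Lambda$.

{\sc Step 1: large $\rho$.} Let $\rho\ge R_2$ and $t:=\Lambda\rho$. The domain is $\rho/2$-flat at every boundary point in $B(y,5t)$. Suppose that such a point lies on the lower graph and has a normal within $1/100$ of $\nu$. By Lemma~\ref{lemflat} at that point, the lower graph continues over a disc of radius $\rho/20$ around its projection, and the normals vary there by at most $C/\rho$. Starting from $y$ and using at most $100\Lambda$ such steps along each ray, we find that $f$ is defined for $|z'|<4t$, and that $|\nabla f|\le C\Lambda/\rho$ there.

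Take a nearly optimal pair in \eqref{defU} at $y$. One of its two vectors, say $\omega=(\omega',\omega_d)$, satisfies $\beta^2e^{-a}\ge1/(8\rho^2)$, where $\beta:=|\omega-\nu|$ and $a:=\ell_\omega(y)$. Thus
\[
\omega\cdot z\le a\le\log(8\beta^2\rho^2)\qquad\text{for }z\in\overline\Omega .
\]

Assume first that $\omega_d\le0$. Then $|\omega'|\ge\beta/\sqrt2$ and $f(z')\ge\omega'\cdot z'-a$. With $b:=\sqrt8\beta\rho\ge1$ and $\Lambda\ge8$ we get
\[
\sup_{|z'|\le t}f\ge\frac{\Lambda b}4-2\log b\ge\frac\Lambda4 .
\]
In \eqref{graphtest} take a standard cut-off $\chi$ which equals $1$ for $|z'|\le2t$ and vanishes for $|z'|\ge3t$. By \eqref{cvx}, $q(u)\le t^{n-2}(C-c\Lambda+C\Lambda^6\rho^{-2})$.

Assume now that $\omega_d>0$. Since $f\ge0$ for $|z'|<\rho/6$, we have $|\omega'|\le6a/\rho$, and hence $a/\omega_d\le2\log\rho+C$. So $g\le2\log\rho+C$ on the half-disc $\{|z'|<t,\ \omega'\cdot z'\ge0\}$. Consider the vertical segment of $\Omega$ above a point of this half-disc. Along it $\delta\le\log\rho+C$, and the slope of $\delta$ decreases from at least $1/2$ to at most $0$. As $-\Delta\delta\ge-\partial_d^2\delta$, the measure $e^{-2\delta}(-\Delta\delta)$ has mass at least $c\rho^{-2}t^n$ in $B(y,2t)$. The level sets of $\delta$ are convex, so the co-area formula gives $\int_{\Omega\cap B(y,3t)}e^{-2\delta}\le Ct^n$. In \eqref{disttest} take a standard cut-off equal to $1$ on $B(y,2t)$ and supported in $B(y,3t)$. Then $u=\chi e^{-\delta}$ satisfies $q(u)\le t^{n-2}(C-c\Lambda^2)$.

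In both cases, for large $\Lambda$ and $R_2$, we have $q(u)\le-t^{n-2}$ and $\|u\|^2\le Ct^n$, and $u$ is supported in $B(y,5t)$.

{\sc Step 2: bounded $\rho$.} Suppose that the assertion fails for $\rho\le R_2$, whatever $K_0$ and $c$ are. Then there are domains $\Omega_j$ satisfying \eqref{thick}, with $0\in\pO_j$ and $U(0)\ge R_2^{-2}$, such that $q(u)\ge-\|u\|^2/j$ for all $u$ supported in $B(0,j)$. By Blaschke's selection theorem, a subsequence converges locally to a convex domain $\Omega_\infty$. Volume and surface integrals of continuous compactly supported functions converge, so $q\ge0$ on $\Omega_\infty$. The bound on $U(0)$ shows that $\Omega_\infty$ lies in two half-spaces with different normals, so it is not a half-space.

Write $\Omega_\infty=\Omega'\times\RR^l$, where $\Omega'$ contains no line and is not a half-line. There is a unit vector $\omega$ such that $\ell_\omega$ is finite on $\Omega'$ and satisfies $\ell_\omega(x)\ge c|x|-C$ there. Green's formula on $\Omega'$ gives
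\[
q(e^{-\ell_\omega})=-\int_{\partial\Omega'}(1-\omega\cdot\nu)\,e^{-2\ell_\omega}\dd\sigma<0 ,
\]
where $\nu$ is the outer normal field. Multiplying by a wide cut-off function, we contradict $q\ge0$ on $\Omega_\infty$.
\end{proof}

We now fix $K\ge K_0$. The balls $P_i$ are disjoint, so for $\lambda\ge0$
\begin{equation}\label{NP}
N(\RR^d,-\lambda)\ge\Pi(c/\sqrt\lambda).
\end{equation}
On $B_k\cap\pO$ we have $\rho\ge r\ge cw_k$, and hence $\int_{B_k}U^{n/2}\dd\sigma\le C$. If $U>A\lambda$ at some point of $B_k\cap\pO$, then $w_k\le C/\sqrt{A\lambda}$. By \eqref{count1} and \eqref{NP}, for a large constant $A$,
\[
\int_{\{U>A\lambda\}}U^{n/2}\dd\sigma\le C\,\Pi\big(C/\sqrt{A\lambda}\big)\le CN(\RR^d,-\lambda).
\]
This is the lower bound of Theorem~\ref{thmA}.

\section{Upper bound for the counting function}\label{secup}

We show that each Whitney ball carries a bounded number of states. Some care is needed because the ball can meet two opposite faces of $\Omega$.

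\begin{lemma}\label{lemloc}
Let $k\in\cK$. Then $q(u)\ge-Cw_k^{-2}\|u\|^2$ for $u$ supported in $B_k$, and $N(B_k,Aw_k^{-2})\le C_A$ for every $A\ge0$.
\end{lemma}

\begin{proof}
By \eqref{unit} we may assume that $w_k=r(x_k)>R_1$ and $Aw_k^{-2}\le1/2$. Put $R:=w_k/4$. The domain is $R$-flat at every $y\in B_k\cap\pO$. Choose a frame at such a point $y$, with normal $\nu$, and define
\[
G_y:=\{|z'|<R/8,\ 0<z_d-f<T\},\qquad S_y:=\{|z'|<R/8,\ z_d=f\},
\]
where $T:=\log R-1$. By Lemma~\ref{lemflat}, $G_y\subset\Omega$ and $\ell_\nu<\log R$ on $G_y$.

{\sc Step 1: at most two sheets.} Let $z\in B_k\cap\pO$ with $z\notin S_y$, and let $\omega$ be a normal at $z$. Then $z$ is on the upper graph, so $\omega_d>0$. As $\ell_\omega\ge0$ on the lower graph, we have $|\omega'|R/3\le\ell_\omega(y)\le|z-y|\le R/50$. Hence $|\omega+\nu|\le1/10$. Three unit vectors cannot be pairwise almost opposite. Consequently $B_k\cap\pO$ is contained either in $S_y$, or in $S_y\cup S_{\tilde y}$, where $\tilde y\in B_k\cap\pO$ has a normal $\tilde\nu$ with $|\nu+\tilde\nu|\le1/10$.

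In the second case $G_y$ and $G_{\tilde y}$ are disjoint. Indeed, at a common point we would have $\ell_\nu+\ell_{\tilde\nu}<2\log R$. This sum does not increase when we move in the direction $\nu$. So we would find a point of $S_y$ at which $U\ge|\nu-\tilde\nu|^2R^{-2}>R^{-2}$, which is impossible.

Outside these one or two collars the integrand of $q$ is at least $u^2$. It thus suffices to prove both assertions for the form $q_y(u):=\int_{G_y}(|\nabla u|^2+u^2)-\int_{S_y}u^2$ on $H^1(G_y)$.

{\sc Step 2: one sheet.} Put $v(z',t):=u(z',f(z')+t)$. We have $|\nabla'v-v_t\nabla f|^2\ge\frac12|\nabla'v|^2-|\nabla f|^2v_t^2$ and $|\nabla f|\le12/R$. Therefore
\[
q_y(u)\ge\int_{|z'|<R/8}\bigg[\int_0^T\Big(\tfrac12|\nabla'v|^2+\big(1-\tfrac C{R^2}\big)v_t^2+v^2\Big)\dd t-\big(1+\tfrac C{R^2}\big)v(z',0)^2\bigg]\dd z'.
\]
The variables separate. The operator in $t$ is a rank-one perturbation of a Neumann operator with lowest eigenvalue $1$, so its second eigenvalue is at least $1$. Its first eigenvalue is $1-(1-CR^{-2})\xi^2$, where $\xi\tanh(\xi T)=1+O(R^{-2})$. Since $e^{-2T}=O(R^{-2})$, this eigenvalue is $O(R^{-2})$. The operator in $z'$ is half the Neumann Laplacian on a disc of radius $R/8$. Both assertions follow.
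\end{proof}

Apply \eqref{IMS} to the Whitney partition. The balls with $k\notin\cK$ contribute nothing, since $q(u)\ge\|u\|^2$ there and $I\le1/2$. By Lemma~\ref{lemloc}, the balls with $w_k>C/\sqrt\lambda$ contribute nothing either, and each of the others contributes at most $C$. With \eqref{count1} we obtain
\begin{equation}\label{PN}
N(\RR^d,-\lambda)\le C\,\#\{k\in\cK:\ w_k\le C/\sqrt\lambda\}\le C\,\Pi(C/\sqrt\lambda).
\end{equation}

It remains to note that $U\ge c\rho_i^{-2}$ on a subset of $P_i\cap\pO$ of area at least $c\rho_i^n$. For $\rho_i\le2R_0$ this follows from \eqref{logconv} on $B(y_i,1)$. For $\rho_i>2R_0$, use a frame at $y_i$ and a nearly optimal pair in \eqref{defU}, for which
\[
U(z)\ge\tfrac12U(y_i)e^{(\omega_1+\omega_2)\cdot z}.
\]
By Lemma~\ref{lemflat}, the exponent is at least $-2$ on the lower graph over one half of the disc $|z'|<\rho_i/6$. Hence
\[
\Pi(s)\le C\int_{\{U\ge c/s^2\}}U^{n/2}\dd\sigma ,
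\]
and \eqref{PN} gives the upper bound of Theorem~\ref{thmA}.

\begin{proof}[Proof of Corollary~\ref{corA}]
The first estimate in (i) is immediate from Theorem~\ref{thmA}, because $U$ is continuous. The second one follows by integration against $p\lambda^{p-1}\dd\lambda$. By \eqref{logconv} and the area bounds, $\int(U-\lambda)_+^{n/2}\dd\sigma$ is finite for all $\lambda>0$ exactly when $U\to0$ at infinity. Finally, if $\Omega$ is unbounded and is not a half-space, Lemma~\ref{lembranch} with $t\to\infty$ shows that there are infinitely many selected peaks, and \eqref{NP} applies with $\lambda=0$.
\end{proof}

\section{Weyl asymptotics for convex bodies}\label{secweyl}

In this section $\Omega$ is a fixed bounded convex domain, $\alpha$ is large, and constants may depend on $\Omega$. We apply the above constructions to $\alpha\Omega$ and scale them back. So $\rho=U_\alpha^{-1/2}$, $r$ and $w=\max\{r,R_1/\alpha\}$ are lengths which depend on $\alpha$, and $N(X,V)$ refers to the form $q^\Omega_\alpha(u)+\alpha^2\|u\|^2$. We take $K$ large, depending on $\Omega$.

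\subsection{Comparison with the curvature measure}

We use the following standard facts, see \cite[Chapters~2 and~4]{Sch} and \cite[Chapters~2 and~3]{AFP}. One has $\mu(B(x,s))\le Cs^{n-1}$. Where $\pO$ is the graph of a convex function $f$ with a bounded gradient, $\mu$ is comparable to $\Delta f$. The absolutely continuous part of $\mu$ is comparable to $H\sigma$. The set $\Sigma$ is countably $(n-1)$-rectifiable, and on it $\mu$ is comparable to $(\pi-\theta)\cH^{n-1}$. At $\mu$-almost every point outside $\Sigma$ the normal is unique. Since $\theta$ is bounded away from $0$, we have $\Phi(\theta)\le C(\pi-\theta)$, which shows that $W_e<\infty$.

Put $M\mu(x):=\sup_{s>0}s^{-n}\mu(B(x,s))$.

\begin{lemma}\label{lemmu}
For $k\in\cK$, for all $i$ and for $x\in\pO$ one has
\begin{equation}\label{mu}
\alpha\mu(B_k)\le Cw_k^{n-2},\qquad\alpha\mu(\tfrac12P_i)\ge c\rho_i^{n-2},\qquad\alpha r(x)^2M\mu(x)\ge c .
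\end{equation}
If the normal at $x$ is unique, then $\alpha r(x)\to\infty$ as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
The first bound is clear if $w_k=R_1/\alpha$. Otherwise, by the proof of Lemma~\ref{lemloc}, $B_k\cap\pO$ lies in at most two graphs with slopes $O(1/(\alpha w_k))$, and the bound follows from the divergence theorem.

Let $b(y,s)$ be the diameter of the set of all normals at points of $\pO\cap\overline{B(y,s)}$. We claim that, with an absolute constant $C$,
\begin{equation}\label{Ub}
U_\alpha(y)\le C\big(\alpha^2b(y,s)^2+s^{-2}\big)\qquad\text{for }y\in\pO,\ s>0 .
\end{equation}
Let $\nu$ be a normal at $y=0$, and let $\omega$ be a unit vector with $\beta:=|\omega-\nu|>2b(0,s)$. Let $z(t)$ be the point of $\overline\Omega$ nearest to $t\omega$. The vector $t\omega-z$ is zero or is a positive multiple of a normal at $z$. As long as $|z|\le s$, this normal is at distance at least $\beta/2$ from $\omega$, whence $|z|\ge t\beta/4$. So $|z(t)|=s$ for some $t\le4s/\beta$. The inequality $(t\omega-z)\cdot z\ge0$ now gives $\ell_\omega(0)\ge\omega\cdot z\ge s\beta/4$. Since $U_\alpha(0)\le4\alpha^2\sup_\omega|\omega-\nu|^2e^{-\alpha\ell_\omega(0)}$, the claim follows.

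In a graph chart, apply \eqref{cvx} to the graph function minus a supporting affine function. We get $b(y,s)\le Cs^{1-n}\mu(B(y,Cs))$ for $s\le s_0$, with some $s_0>0$. If the constant is large, the ball $B(y,Cs)$ contains $\pO$ for $s>s_0$, so such a bound holds for $s$ in any bounded range. Take $s=K_*\rho_i$ in \eqref{Ub}, with a large absolute constant $K_*$. Then $b(y_i,s)\ge c/(\alpha\rho_i)$. As $\rho_i\le2r(y_i)\le C$, the second bound in \eqref{mu} follows for large $K$.

For $y\in\pO\cap B(x,s)$ we have $b(y,s)\le b(x,2s)\le CsM\mu(x)$. The choice $s=(\alpha M\mu(x))^{-1/2}$ in \eqref{Ub} gives the third bound. If the normal at $x$ is unique, then $b(x,s)\to0$ as $s\to0$. The choice $s=L/\alpha$ then gives $\liminf\alpha r(x)\ge cL$ for every $L$.
\end{proof}

On $\frac12P_i$ the function $r$ is comparable to $\rho_i$. Therefore \eqref{mu} implies, for every set $F$,
\begin{equation}\label{rem}
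\sum_i\min\Big\{1,\frac{\rho_i}{\dist(y_i,F)}\Big\}^\gamma\le C\alpha\int_{\pO}r^{2-n}\min\Big\{1,\frac r{\dist(\cdot,F)}\Big\}^\gamma\dd\mu .
\end{equation}
The first bound in \eqref{mu}, together with \eqref{count1} and \eqref{NP}, also gives
\begin{equation}\label{lowmu}
\cN(\alpha)\ge c\alpha\int_{\pO}r^{2-n}\dd\mu,\qquad\alpha\mu\big(B(x,cr(x))\big)\le Cr(x)^{n-2}.
\end{equation}
In particular, $r(x)\to0$ as $\alpha\to\infty$ for all $x\in\supp\mu$.

\subsection{Local models and a covering lemma}

We call $x\in\pO$ a \emph{curved point} if $\pO$ is twice differentiable at $x$ and $H(x)>0$. We treat curved points and edge points together, using the notation
\[
(e,h,\Theta(x)):=\begin{cases}\big(n,\ \alpha^{-1/2},\ \fc_nH(x)^{n/2}\big)&\text{at curved points},\\ \big(n-1,\ \alpha^{-1},\ \Phi(\theta(x))\big)&\text{at edge points}.\end{cases}
\]
In both cases
\begin{equation}\label{rh}
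r(x)\le\rho(x)\le C(x)h\qquad\text{for large }\alpha .
\end{equation}
At an edge point, use two different normals in \eqref{defU}. At a curved point, use the normal at $x$ and a normal at distance $h$ from $x$ in a direction of positive curvature.

The following local Weyl law is proved in Appendix~\ref{app}.

\begin{prop}\label{proplocal}
If $x$ is a curved point or an edge point, then for every $A\ge0$
\[
\lim_{L\to\infty}\limsup_{\alpha\to\infty}\bigg|\frac{N\big(B(x,Lh),A(Lh)^{-2}\big)}{|B^e|L^e\,\Theta(x)}-1\bigg|=0 .
\]
\end{prop}

Let $G$ be a compact set which consists either of edge points, or of curved points with $H$ bounded on $G$. Let $m$ be the restriction of $\Theta\cH^e$ to $G$. By the density theorem for rectifiable measures, $m(B(x,s))/(|B^e|s^e)\to\Theta(x)$ as $s\to0$ for $m$-a.e.\ $x$. From now on $\alpha$ runs through an arbitrary sequence tending to $\infty$.

\begin{lemma}\label{lemcover}
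Let $\eps\in(0,\frac1{10})$, $A\ge0$ and $L_0\ge1$. For all large $\alpha$ there are finitely many disjoint balls $D_j=B(a_j,s_j)$, with $a_j\in G$ and $L_0h\le s_j=O(h)$, such that:
\begin{itemize}
\item[(i)] $w(a_j)\le s_j$ and $N(D_j,0)\ge L_0$;
\item[(ii)] $(1-\eps)h^{-e}m(D_j)\le N(D_j,0)\le N(D_j,As_j^{-2})\le(1+\eps)h^{-e}m(D_j)$;
\item[(iii)] $m\big(G\setminus\bigcup_j(1-2\eps)D_j\big)\le C\eps$, with $C$ depending only on $d$ and $m(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J:=\lceil1/\eps\rceil$ and $L\ge L_0$, and consider the radii $L\eps^{-l}h$, $1\le l\le J$. Call $x\in G$ admissible if every ball $D$ with center $x$ and one of these radii satisfies (i), (ii) and
\[
\big|m(tD)/m(D)-t^e\big|\le\eps\qquad\text{for }t\in\{1-2\eps,\,1+\eps,\,2\}.
\]
This is a Borel condition, because the counting functions are lower semicontinuous in $x$. By Proposition~\ref{proplocal}, \eqref{rh} and the density theorem, $m$-a.e.\ $x$ is admissible for all large $\alpha$ as soon as $L\ge L(x)$. So we can fix $L$ such that the set $G_J$ of admissible points satisfies $m(G\setminus G_J)\le\eps$ for all large $\alpha$.

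For $l=J,\dots,1$, select a maximal disjoint family of balls $D$ of radius $L\eps^{-l}h$ centered in $G_l$. Let $G_{l-1}$ be $G_l$ with the corresponding balls $(1+\eps)D$ removed. All selected balls are disjoint. The doubles of the balls of stage $l$ cover $G_l$, so these balls have total measure at least $c\,m(G_l)\ge c\,m(G_0)$. Summing over $l$ gives $m(G_0)\le Cm(G)/J$. The shells $(1+\eps)D\setminus(1-2\eps)D$ have total measure at most $C\eps m(G)$. This proves (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

We put $p:=1$ in case (a), $p:=n-1$ in case (b), and $p:=n/2$ in case (c). In case (b) we take a set $G$ of edge points, and in case (c) a set $G$ of curved points. In case (a) we take the union $G$ of one set of each kind. These two compact sets are disjoint, so the two families of balls from Lemma~\ref{lemcover} are disjoint for large $\alpha$, and we use them together. In all cases $h^{-e}=\alpha^p$, and we choose $G$ so that $\mu$ and $m$ have the same null sets in $G$.

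{\sc Step 1: lower bounds.} By (ii) and (iii),
\[
\cN(\alpha)\ge\sum_jN(D_j,0)\ge(1-\eps)\big(m(G)-C\eps\big)\alpha^p .
\]
Letting $\eps\to0$ and enlarging $G$, we obtain the lower bounds $W_a+W_e$, $W_e$ and $W_a$ in the three cases. This settles (c) when $W_a=\infty$.

Suppose that $d\ge4$ and that $\mu$ has a non-zero singular part. Then $s^{-n}\mu(B(x,s))\to\infty$ as $s\to0$ on a set of positive $\mu$-measure. On this set the second inequality in \eqref{lowmu} gives $\alpha r(x)^2\to0$. By the first one and Fatou's lemma,
\[
\alpha^{-n/2}\cN(\alpha)\ge c\int(\alpha r^2)^{1-n/2}\dd\mu\to\infty .
\]

Suppose that $d=3$ and $\mu_c\ne0$. Choose a compact set $Z$, disjoint from $G$, with $\mu(Z)\ge\mu_c(\pO)/2$. Let $O$ be its $\zeta$-neighborhood, where $\zeta:=\dist(Z,G)/2$ (or $\zeta:=1$ if $G$ is empty). By \eqref{mu} and \eqref{count2},
\[
\alpha\mu(Z)\le C\sum_i\min\big\{1,\rho_i/\dist(y_i,Z)\big\}^\gamma .
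\]
The terms with $P_i\not\subset O$ are at most $C\min\{1,\rho_i/\zeta\}^\gamma$. As in \eqref{rem}, their sum is at most $C\alpha\int\min\{1,r/\zeta\}^\gamma\dd\mu=o(\alpha)$. Hence at least $c\alpha\mu(Z)-o(\alpha)$ of the balls $P_i$ lie in $O$, and for large $\alpha$ they do not meet the balls $D_j$. Each of them carries a test function by Proposition~\ref{proptest}. This proves the lower bound in (a).

{\sc Step 2: localization.} Let $F$ be the complement of $\bigcup_j(1-\eps)D_j$. Take a partition of unity which consists of one function supported in each $D_j$ and one function supported in $F$. We can arrange that $I\le As_j^{-2}$ on $D_j$, with $A=C\eps^{-2}$, and $I=0$ elsewhere. We use Lemma~\ref{lemcover} with this $A$, and with $L_0$ so large that $I\le\alpha^2/2$. By \eqref{IMS} and (ii),
\[
\cN(\alpha)\le(1+\eps)m(G)\alpha^p+N(F,I).
\]

We estimate $N(F,I)$ by means of the Whitney partition. Only the indices $k\in\cK$ with $B_k\cap F\ne\emptyset$ contribute. If $B_k$ meets $D_j$, then $w_k\le3s_j$ by (i). So $I\le C_\eps w_k^{-2}$ on every $B_k$. Moreover, $I\le Cw_k^{-2}$ on $B_k$ unless $B_k$ meets some $D_j$ with $\eps s_j<w_k$. There are at most $C_\eps$ such exceptional $k$ for each $j$. By (i) and (ii), the number of balls $D_j$ is at most $2m(G)\alpha^p/L_0$. Lemma~\ref{lemloc}, \eqref{count2} and \eqref{rem} now give
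\begin{equation}\label{upper}
\frac{\cN(\alpha)}{\alpha^p}\le\Big(1+\eps+\frac{C_\eps}{L_0}\Big)m(G)+C\int_{\pO}\psi_\alpha\min\Big\{1,\frac r{\dist(\cdot,F)}\Big\}^\gamma\dd\mu ,
\end{equation}
where $\psi_\alpha:=\alpha^{1-p}r^{2-n}$. The constant $C$ does not depend on $G$, $\eps$ or $L_0$.

{\sc Step 3: the remainder.} The functions $\psi_\alpha$ have a majorant $\psi\in L^1(\mu)$ which does not depend on $\alpha$. In case (a), $\psi_\alpha=1$. In case (b), $\psi_\alpha=(\alpha r)^{2-n}\le2^{n-2}$. In case (c) we may assume, by Step~1, that $\mu$ is absolutely continuous and $H\in L^{n/2}(\sigma)$. Then $\psi_\alpha\le C(M\mu)^{n/2-1}$ by \eqref{mu}. This function is $\mu$-integrable by H\"older's inequality and the Hardy--Littlewood maximal theorem, since $n/2>1$.

We split the integral in \eqref{upper} into three parts. On $G\cap(1-2\eps)D_j$ we have $\dist(\cdot,F)\ge\eps L_0h$. By \eqref{rh}, the upper limit of the integral over these sets is at most
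\[
\int_G\psi(x)\min\big\{1,C(x)/(\eps L_0)\big\}^\gamma\dd\mu(x),
\]
which tends to $0$ as $L_0\to\infty$. The rest of $G$ has $m$-measure at most $C\eps$ by (iii), so its contribution tends to $0$ with $\eps$, uniformly in $L_0$ and $\alpha$. On $\pO\setminus G$ we bound the minimum by $1$. Letting $\alpha\to\infty$, then $L_0\to\infty$ and then $\eps\to0$, we obtain
\[
\limsup\frac{\cN(\alpha)}{\alpha^p}\le m(G)+C\int_{\pO\setminus G}\limsup\psi_\alpha\,\dd\mu .
\]

{\sc Conclusion.} By enlarging $G$ we can make the last integral arbitrarily close to $\mu_c(\pO)$ in case (a), and arbitrarily small in case (c). In case (b), Lemma~\ref{lemmu} shows that $\psi_\alpha\to0$ $\mu$-almost everywhere outside $\Sigma$. So the integral is at most $C\mu(\Sigma\setminus G)$, which is again arbitrarily small. This proves the upper bounds and completes the proof. \qed

\appendix

\section{Proof of Proposition~\ref{proplocal}}\label{app}

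We take $x=0$ and work in the dilated domain $\alpha\Omega$, in which the Robin parameter equals $1$. The symbol $o(1)$ refers to $\alpha\to\infty$ with $L$ fixed.

\subsection*{Curved points}

The ball has radius $L/h$, and the energy level is $h^2A/L^2$. In a frame at $x$, the boundary inside the ball is a graph $z_d=f_\alpha(\xi)$, where $\xi:=hz'$. Let $M$ be the Hessian of the boundary at $x$, so that $\tr M=H:=H(x)$. Then $f_\alpha(\xi)\to\frac12\xi\cdot M\xi$ locally uniformly. By convexity, $a:=\nabla f_\alpha\to M\xi$ locally uniformly as well.

Apply \eqref{graphtest} with $t=h^{-1/2}$ and with $\chi$ a function of $\xi$ from a finite-dimensional subspace of $C_c^\infty(LB^n)$. We get
\[
\frac{q(u)}{h^2\|u\|^2}\le\frac{\|\nabla_\xi\chi\|^2}{\|\chi\|^2}-H+o(1).
\]
So the lower limit of the counting function is at least the number of Dirichlet eigenvalues of $LB^n$ below $H$.

For the upper bound, let $u$ be supported in the ball. Put $v(\xi,t):=u(\xi/h,f_\alpha(\xi)+t)$ and $\phi:=v_t+v$. For fixed $\xi$,
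\[
\int_0^\infty(v_t^2+v^2)\dd t-v(\xi,0)^2=\int_0^\infty\phi^2\dd t,\qquad v(\xi,0)^2=2\int_0^\infty(v^2-v\phi)\dd t .
\]
We also have $\sqrt{1+h^2|a|^2}\le1+h^2|a|^2/2$. With norms in $L^2(LB^n\times\RR_+)$ and $\nabla=\nabla_\xi$, it follows that
\begin{align*}
h^{n-2}q(u)&\ge\|\nabla v+av-a\phi\|^2+h^{-2}\|\phi\|^2-\|av\|^2+\int|a|^2v\phi\\
&\ge(1-h)\|\nabla v+av\|^2-\|av\|^2-Ch\|v\|^2+\tfrac12h^{-2}\|\phi\|^2
\end{align*}
for small $h$, where $C$ depends on $L$ and $M$. Replace $a$ by $M\xi+o(1)$ in the cross term $\int a\cdot\nabla(v^2)$ and integrate by parts. This gives
\[
h^{n-2}q(u)\ge(1-o(1))\|\nabla v\|^2-(H+o(1))\|v\|^2+\tfrac12h^{-2}\|v_t+v\|^2 ,
\]
while $\|v\|^2=h^n\|u\|^2$. The form $\int_0^\infty(v_t+v)^2\dd t$ has the simple eigenvalue $0$, and the rest of its spectrum is $[1,\infty)$. By separation of variables, the upper limit of the counting function is at most the number of Dirichlet eigenvalues of $LB^n$ not exceeding $H+A/L^2$. By the classical Weyl law, both bounds equal $(1+o(1))|B^n|L^n\fc_nH^{n/2}$ as $L\to\infty$.

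\subsection*{Edge points}

The ball has radius $L$, the energy level is $A/L^2$, and $\alpha\Omega$ increases to the wedge $\Omega_\infty=\RR^{n-1}\times S_\theta$. Let $N_\infty$ denote the counting function $N$ for $\Omega_\infty$. We claim that
\begin{multline*}
N_\infty\big(B(0,L),0\big)\le\liminf N\big(B(0,L),A/L^2\big)\\
\le\limsup N\big(B(0,L),A/L^2\big)\le N_\infty\big(B(0,L+1),(A+1)/L^2\big).
\end{multline*}
For the first inequality, use fixed smooth test functions. For the last one, write the boundaries as graphs of uniformly Lipschitz convex functions. These converge locally uniformly, and their gradients converge almost everywhere. After flattening the graphs, the coefficients of the forms are uniformly elliptic and converge boundedly almost everywhere. Consider orthonormal systems of a fixed size on whose span $q(u)\le AL^{-2}\|u\|^2$. They are bounded in $H^1$, so a subsequence converges weakly in $H^1$, and strongly in $L^2$ of the domain and of the boundary. By lower semicontinuity, the limit is an orthonormal system on $\Omega_\infty$, supported in $\overline{B(0,L)}$, with the same property. This proves the claim.

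Put $\Lambda_j:=\cot^2\frac{(2j-1)\theta}2$ for the indices $j\le J$ with $(2j-1)\theta<\pi$. Let $E_j(L)$ be the eigenvalues of the form $q$ on $S_\theta\cap LB^2$, with the Dirichlet condition on the arc. By Proposition~\ref{known}(iii) and the min-max principle, $E_j(L)$ decreases to $-\Lambda_j$ for $j\le J$, and $E_j(L)\ge0$ for $j>J$.

The ball $B(0,L)$ contains $(1-\eps)LB^{n-1}\times\eps LB^2$ for any $\eps\in(0,1)$. Separation of variables and the Weyl law in $\RR^{n-1}$ therefore give
\[
\liminf_{L\to\infty}L^{1-n}N_\infty\big(B(0,L),0\big)\ge|B^{n-1}|\,\fc_{n-1}\sum_{j\le J}\Lambda_j^{(n-1)/2}=|B^{n-1}|\Phi(\theta).
\]
For the upper bound we use $B(0,L)\subset LB^{n-1}\times LB^2$ and an energy level $A'/L^2$, with a fixed $A'$. The modes $j\le J$ give the same leading term. Each mode $j>J$ contributes at most $C_{A'}$, and it contributes only if $E_j(L)<A'/L^2$. As $n\ge2$, it remains to show that the number of such modes is $o(L)$.

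Fix a large $T$. Split $S_\theta$ into two half-strips of width $T$ along its sides, starting at distance $T\cot(\theta/2)$ from the vertex, the bounded quadrangle at the vertex, and the remaining region. Impose Neumann conditions on the cuts. The quadrangle contributes a bounded number of modes, and the remaining region contributes none for large $L$. In each half-strip, the first transversal eigenvalue is $O(e^{-2T})$ and the second one is at least $1$. So each half-strip, truncated at length $L$, contributes at most $CLe^{-T}+C_{A'}$. Since $T$ is arbitrary, the number of modes is $o(L)$. \qed

\end{document}
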